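\documentclass[11pt]{article}

\usepackage{natbib}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\setlist[itemize]{leftmargin=*}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\TMC}{T_{\mathsf{MinCut}}}

\title{Min-Cuts for Classification with Partial Verification:\\ A Proof by Best Responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of the main theorem of Zhang, Cheng and Conitzer on automated mechanism design with partial verification.
The theorem says that when all types share one preference over outcomes, an optimal deterministic truthful mechanism can be read off a single min-cut, in a network whose capacities are of the order of the largest individual cost.
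The original proof modifies cuts in several stages until they encode mechanisms.
We instead regard an arbitrary cut as a menu and let each type take its best available outcome.
The resulting mechanism is truthful, and each type's cost is covered by a different edge of the cut.
This one inequality gives both the correctness of the algorithm and the bound on the capacities.
We also include a short derivation of the extension to randomized mechanisms.
\end{abstract}

\section{Introduction}

An insurer sorts drivers into premium tiers, and a licensing board sorts candidates into grades.
Every driver wants a cheaper tier and every candidate a higher grade, while the {\em principal} doing the sorting wants the outcome to fit the agent's private {\em type}.
She can tell types apart only because their ability to lie is limited: a candidate can withhold a certificate, say, but cannot forge one.
This is the setting of {\em mechanism design with partial verification}~\citep{green1986}, in which a given relation specifies which types can pass for which others.

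\citet{zhang2021} showed how to compute the principal's best deterministic truthful mechanism in this setting.
With $n$ types, $m$ outcomes and integer costs at most $W$, their algorithm takes the time of one min-cut computation with $mn$ vertices, $mn^2$ edges and maximum capacity $W$ (their Theorem~3).
Every truthful mechanism gives a cut in their network, and this direction is easy.
The work lies in the converse.
A cut may cross the path representing a type several times, and once the capacities are finite it may also violate the incentive constraints.
Our question is: can one get a good mechanism from such a cut without first putting the cut into a normal form?

\subsection{Our Results and Techniques}

\paragraph{Decoding arbitrary cuts.}
The vertices of the network are pairs of a report and an outcome, so the source side of a cut is a menu of such pairs.
We give each type the best outcome on the menu among the reports it can make.
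Lemma~\ref{lem:decode} shows that, for {\em every} cut, this mechanism is truthful and costs no more than the cut.
The reason is that each type's choice exhibits a path of at most two edges that starts inside the cut and ends outside it, and different types use different edges.

\paragraph{A shorter proof for deterministic mechanisms.}
Theorem~\ref{thm:det} recovers the theorem of \citet{zhang2021}, for their network and for any choice of min-cut, with the capacity bound included.
Their proof has four parts:
\begin{itemize}
    \item an exchange argument that lowers the infinite capacities between types to $W+1$;
    \item a second such argument, only indicated, for the edges at the source;
    \item a bijection between truthful mechanisms and finite downward-closed cuts;
    \item an extremal argument showing that closing a cut downward does not raise its capacity.
\end{itemize}
We keep the easy direction of the bijection and replace everything else by the inequality above.
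The proof uses no earlier result.
It also gives slightly more: capacity $W$ suffices, and this threshold is sharp (Example~\ref{ex:sharp}).

\paragraph{Randomized mechanisms.}
For completeness, Theorem~\ref{thm:rand} derives the results of \citet{zhang2021} on convex costs and on randomized mechanisms (their Lemma~1 and Theorem~4) by a standard perturbation argument.
We do not revisit their hardness results or their results on submodular costs.

\subsection{Further Related Work}

Minimizing a separable cost under order constraints is a classical application of min-cuts, going back to maximum closure \citep{picard1976} and poset scheduling \citep{chang1985}; \citet{mohring2001} survey its rediscoveries.
The network below is essentially the scheduling network of \citet{mohring2003} with zero time lags.
\citet{krishnaswamy2021} treat strategic classification with two outcomes, and \citet{hochbaum2003} treat convex costs.

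The shortest earlier argument we know for a reduction of this kind adds reversed edges of infinite capacity, as in \citet{ishikawa2003}, so that a finite cut crosses each type's path exactly once.
Like the reduction to maximum closure, it uses a different network.
Moreover, the usual way to make its capacities finite is to exceed the cost of a whole solution, which gives $nW+1$.
A similar factor of $n$ appears in the exact penalty for order constraints noted by \citet{bach2018}.
These arguments therefore need further steps to reach the theorem as stated.
Ours needs neither the reversed edges nor those steps.

The best-response map itself is not new.
It is the usual proof of the revelation principle for transitive reporting structures \citep{green1986,kephart2016}, and \citet{krishnaswamy2021} use it for that purpose.
Related closure maps repair non-monotone functions in property testing \citep{fischer2002} and remove lattice constraints in submodular minimization \citep{schrijver2000}.
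Our contribution is to apply the map to an arbitrary cut and charge each type to one edge, a step we have not found in earlier work.

\section{Additive Cost over Types}
\label{sec:additive}

\paragraph{Notation.}
We use the model of \citet{zhang2021}.
The types are $\Theta = [n]$.
The outcomes $\mathcal{O} = \{o_1 < \dots < o_m\}$ are real numbers, each equal to the utility it gives to every type.
Giving outcome $o$ to type $i$ costs the principal $c_i(o) \ge 0$, and $W = \max_{i,o} c_i(o)$.
The reporting structure is a reflexive relation $R$ on $\Theta$.
We write $i \to k$ when $(i,k) \in R$, meaning that $i$ can report $k$.

A mechanism $M$ assigns a possibly random outcome to each report.
It is {\em truthful} if $\mathbb{E}[M(i)] \ge \mathbb{E}[M(k)]$ whenever $i \to k$, and its cost is then
\[
    c(M) = \sum_{i \in \Theta} \mathbb{E}[c_i(M(i))].
\]
Let $\OPT$ be the least cost of a deterministic truthful mechanism; constant mechanisms show that one exists.
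Let $\TMC(n', m', W')$ be the time needed to read a network with $n'$ vertices, $m'$ edges and integer capacities at most $W'$, and to find a minimum $s$-$t$ cut in it.

\citet{zhang2021} state their theorem in the setting where the revelation principle holds, that is, where $R$ is transitive, and we do the same.
Any other $R$ may be replaced by its transitive closure, which has the same truthful mechanisms.
Appendix~\ref{app:remarks} discusses the cost of this preprocessing and how to avoid it.

\subsection{Finding Optimal Deterministic Mechanisms}

We first describe the network, leaving the capacity of its constraint edges as a parameter.

\begin{definition}[The Network $G_K$]
For $K \in [0, \infty]$, the network $G_K$ has vertex set $(\Theta \times \mathcal{O}) \cup \{s, t\}$.
Write $(i, o_{m+1})$ for $t$.
Each edge is {\em owned} by exactly one type, and type $i$ owns the following.
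\begin{itemize}
    \item {\em Cost edges:} for each $j \in [m]$, an edge from $(i, o_j)$ to $(i, o_{j+1})$ of capacity $c_i(o_j)$.
    \item {\em Constraint edges,} each of capacity $K$: an edge from $s$ to $(i, o_1)$, and an edge from $(k, o)$ to $(i, o)$ for each $o \in \mathcal{O}$ and each $k \ne i$ with $i \to k$.
\end{itemize}
A {\em cut} is a vertex set $S$ with $s \in S$ and $t \notin S$.
Its capacity $\capa_K(S)$ is the total capacity of the edges that leave $S$.
\end{definition}

\begin{algorithm}[t]
\SetAlgoNoLine
\KwIn{Types $\Theta$, outcomes $\mathcal{O}$, costs $\{c_i\}$, and a transitively closed relation $R$.}
\KwOut{An optimal deterministic truthful mechanism.}
Find a min-cut $S$ of $G_\infty$\;
\For{each type $i$}{
    $M(i) \leftarrow \max\{o \in \mathcal{O} \mid (i, o) \in S\}$\;
}
\Return $M$\;
\caption{The min-cut algorithm of \citet{zhang2021}.}
\label{alg:det}
\end{algorithm}

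Algorithm~\ref{alg:det} determines the outcome of type $i$ from the vertices $(i, o)$ alone.
For the analysis, we let $i$ look at every report it can make, with $o_1$ as a fallback.
For a cut $S$ and a deterministic mechanism $M$, define
\begin{align*}
    M_S(i) &= \max\bigl(\{o_1\} \cup \{o \in \mathcal{O} \mid (k, o) \in S \text{ for some } k \text{ with } i \to k\}\bigr), \\
    S_M &= \{s\} \cup \{(i, o) \in \Theta \times \mathcal{O} \mid o \le M(i)\}.
\end{align*}

\begin{lemma}[Best-Response Decoding]
\label{lem:decode}
\leavevmode
\begin{enumerate}[label=(\alph*)]
    \item If $M$ is deterministic and truthful, then $\capa_K(S_M) = c(M)$ for every $K$.
    \item If $R$ is transitive and $K \ge W$, then for every cut $S$, the mechanism $M_S$ is truthful and
    \[
        c(M_S) \le \capa_K(S).
    \]
\end{enumerate}
\end{lemma}

The proofs for this section are in Appendix~\ref{app:proofs}.
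Since the lemma covers all $K \ge W$ at once, the min-cut value does not change as $K$ grows beyond $W$.
So for $K > W$ a min-cut cannot be paying for a constraint edge, and the main theorem follows.

\begin{theorem}[Optimal Deterministic Mechanisms from One Min-Cut]
\label{thm:det}
Let $R$ be transitive, let $K \in [W, \infty]$, and let $S$ be any min-cut of $G_K$.
\begin{enumerate}[label=(\alph*)]
    \item $M_S$ is truthful, and $c(M_S) = \capa_K(S) = \OPT$.
    \item If $K > W$, then $S$ is a min-cut of $G_\infty$, and $M_S(i) = \max\{o \in \mathcal{O} \mid (i, o) \in S\}$ for all $i$.
\end{enumerate}
In particular, Algorithm~\ref{alg:det} returns an optimal deterministic truthful mechanism.
For integer costs, it can be run in time $O(\TMC(mn, mn^2, W))$.
\end{theorem}

Neither threshold on $K$ can be lowered.

\begin{example}[Sharpness of the Capacity Bound]
\label{ex:sharp}
Take two types and two outcomes, with $1 \to 2$ as the only possible misreport.
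Let $c_1(o_1) = c_2(o_2) = 0$ and $c_1(o_2) = c_2(o_1) = W > 0$, so that $\OPT = W$.
The cut $\{s, (1, o_1), (2, o_1), (2, o_2)\}$ has capacity $K$, so part~(a) of the theorem fails for $K < W$.
For $K = W$ this is a min-cut, and the rule in Algorithm~\ref{alg:det} turns it into the untruthful assignment $(o_1, o_2)$.
Best responses turn it into the optimal assignment $(o_2, o_2)$.
\end{example}

\subsection{Finding Optimal Randomized Mechanisms}

Incentives depend on a lottery only through its mean.
The principal should therefore use a cheapest lottery for each mean, which leads to the convex envelope of her cost.

\begin{definition}[Convex Envelope]
For $z \in [o_1, o_m]$, let $c_i^-(z)$ be the minimum of $\mathbb{E}[c_i(X)]$ over random outcomes $X$ with $\mathbb{E}[X] = z$.
The costs are {\em convex} if $c_i^- = c_i$ on $\mathcal{O}$ for every $i$.
\end{definition}

The graph of $c_i^-$ is the lower convex hull of the points $(o_j, c_i(o_j))$.
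Hence $c_i^-$ is continuous, and it is affine on each interval $[o_j, o_{j+1}]$.
The costs are convex exactly when their piecewise linear interpolations are convex, which is the definition used by \citet{zhang2021}.

\begin{theorem}[Optimal Randomized Mechanisms from One Min-Cut]
\label{thm:rand}
Let $\widehat{M}$ be the output of Algorithm~\ref{alg:det} for the costs $c_i^-$ restricted to $\mathcal{O}$.
Give each type $i$ a cheapest lottery with mean $\widehat{M}(i)$.
The resulting mechanism is optimal among all truthful mechanisms, and is found with $O(mn)$ arithmetic operations beyond the call to Algorithm~\ref{alg:det}.
If the costs are convex, the deterministic mechanism $\widehat{M}$ is itself optimal.
\end{theorem}

The envelope costs are at most $W$ but may be fractional.
This does not affect correctness, since Theorem~\ref{thm:det} uses integrality only to express the running time.

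\appendix

\section{Omitted Proofs in Section~\ref{sec:additive}}
\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
(a) No constraint edge leaves $S_M$, because $o_1 \le M(i)$, and because $o \le M(k)$ and $i \to k$ imply $o \le M(i)$.
The cost edges that leave $S_M$ are those out of the vertices $(i, M(i))$, and their capacities sum to $c(M)$.

(b) If $i \to k$, then by transitivity $i$ can make every report that $k$ can, so $M_S(i) \ge M_S(k)$.
Thus $M_S$ is truthful.

Fix $i$ and let $o_j = M_S(i)$.
Then $(i, o_{j+1}) \notin S$, by maximality if $j < m$, and because this vertex is $t$ if $j = m$.
If $(i, o_j) \in S$, then the cost edge out of $(i, o_j)$ leaves $S$.
Otherwise a constraint edge into $(i, o_j)$ leaves $S$: the edge from $s$ if $j = 1$, and the edge from a vertex $(k, o_j) \in S$ attaining the maximum if $j > 1$.
Either way, $i$ owns an edge that leaves $S$ and has capacity at least $c_i(o_j)$.
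Summing over $i$ gives $c(M_S) \le \capa_K(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
(a) Let $M^*$ be an optimal deterministic truthful mechanism.
By Lemma~\ref{lem:decode}, $M_S$ is truthful and
\[
    \OPT \le c(M_S) \le \capa_K(S) \le \capa_K(S_{M^*}) = \OPT.
\]

(b) If a constraint edge left $S$, we would have $\capa_W(S) < \capa_K(S) = \OPT$, contradicting (a) for $G_W$.
So none does.
Hence $\capa_\infty(S) = \OPT$, which by (a) is the min-cut value of $G_\infty$.
Also, $S$ contains $(i, o_1)$, and it contains $(i, o)$ whenever it contains some $(k, o)$ with $i \to k$.
So $M_S(i) = \max\{o \in \mathcal{O} \mid (i, o) \in S\}$.

Taking $K = \infty$ shows that Algorithm~\ref{alg:det} is correct.
Taking $K = W+1$ shows that its min-cut can be found in $G_{W+1}$, which has $mn + 2$ vertices and at most $mn^2 + n$ edges.
All other work is linear in the size of the network.
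This is the stated time bound, with the additive terms absorbed as in \citet{zhang2021}; Appendix~\ref{app:remarks} removes even those.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Let
\[
    P = \{x \in [o_1, o_m]^n \mid x_i \ge x_k \text{ whenever } i \to k\}
    \quad \text{and} \quad
    F(x) = \sum_{i \in \Theta} c_i^-(x_i).
\]
A truthful mechanism has its vector of means $x$ in $P$ and costs at least $F(x)$.

By compactness, $F$ has a minimizer $x$ on $P$ whose coordinate sum is largest among all minimizers.
Suppose some coordinate of $x$ has a value $z \notin \mathcal{O}$, and add $\delta$ to all coordinates equal to $z$.
For small $|\delta|$, the point stays in $P$ and $F$ is affine in $\delta$.
This affine function is minimized at $\delta = 0$, so it is constant, and a small $\delta > 0$ contradicts the choice of $x$.

Thus $x \in P \cap \mathcal{O}^n$, which is the set of deterministic truthful mechanisms.
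Theorem~\ref{thm:det} now gives $F(\widehat{M}) = \min_P F$.
The chosen lotteries have means $\widehat{M}(i)$ and total cost $F(\widehat{M})$, so they form an optimal truthful mechanism.
For convex costs, $c(\widehat{M}) = F(\widehat{M})$, so $\widehat{M}$ is optimal too.

Finally, the lower hull of $m$ points sorted by their first coordinate can be computed in $O(m)$ operations \citep{andrew1979}.
A cheapest lottery for type $i$ mixes the endpoints of a hull segment lying over $\widehat{M}(i)$.
\end{proof}

\section{Omitted Remarks in Section~\ref{sec:additive}}
\label{app:remarks}

We add two remarks on the running time of Algorithm~\ref{alg:det}.

\begin{itemize}
    \item {\em Meeting the parameters exactly.}
    The case $n = 1$ is trivial, so let $n \ge 2$.
    In $G_W$, merge all vertices $(i, o_1)$ into $s$ and discard loops.
    This leaves $(m-1)n + 2 \le mn$ vertices and $(m-1)|R| + n \le mn^2$ edges, with capacities at most $W$.
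    The cuts that survive include every $S_M$, so a min-cut $S$ of the merged network is a min-cut of $G_W$.
    By Theorem~\ref{thm:det}(a), $M_S$ is optimal, and so $S_{M_S}$ is a min-cut of $G_\infty$.
    Both can be computed from $S$ in $O(mn^2)$ time.

    \item {\em Non-transitive inputs.}
    The pseudocode of \citet{zhang2021} begins with an $O(n^3)$ transitive closure computation, which their running-time analysis does not count.
    For transitive $R$ it can be skipped, and for other $R$ its time must be added to the bound.

    Alternatively, keep $R$ as given and take $K = nW + 1$.
    Lemma~\ref{lem:decode}(a) does not need transitivity, so a min-cut $S$ has capacity at most $\OPT \le nW$, and no constraint edge leaves it.
    Each edge that the closure would add is a shortcut of a path of constraint edges, so it does not leave $S$ either.
    Hence $S$ is a min-cut of $G_\infty$ for the closure, and Theorem~\ref{thm:det} applies.

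    A maximum flow, and thus a min-cut, in a network with $E$ edges and integer capacities at most $U \ge 2$ can be found deterministically in time $E^{1+o(1)} \log U$ \citep{brand2023}.
    With that algorithm, the total time is $(mn^2)^{1+o(1)} \log(W+2)$ whether or not $R$ is transitive.
\end{itemize}

\end{document}
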